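\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\la}{\mathrm{la}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Paths and isomorphic factorizations\\ in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A graph is \emph{divisible by $t$} if its edges can be split into $t$ isomorphic subgraphs. Wormald proved in 1984 that almost no $r$-regular graph is divisible by $t$ when $r>2t$, whereas the known general constructions require $t\ge r$. We show that $2t$ is the true threshold: for $3\le r\le 2t$, almost every $r$-regular graph whose number of edges is a multiple of $t$ is divisible by $t$. For $t\ge3$ and $r<2t$ this holds for all such graphs of large girth, and for all large vertex-transitive ones. For arbitrary large $r$-regular graphs we prove divisibility once $t\ge r/2+O(\log r)$, which is optimal up to the logarithmic term. For large connected graphs of bounded degree, regular or not, it is enough that $t\ge3$ exceeds the linear arboricity. Two of the proofs adapt a factor which Esperet, Mazzuoccolo and Tarsi used to bisect cubic graphs.
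\end{abstract}

\section{Isomorphic factorizations and their connection with bisections}

We begin with the earlier results which delimit the problem. Graphs are finite and simple.

\begin{definition}
An integer $t\ge2$ is \textbf{admissible} for $G$ if it divides $|E(G)|$. The graph $G$ is \textbf{divisible by $t$} if $E(G)$ can be partitioned into $t$ isomorphic spanning subgraphs.
\end{definition}

Such partitions, called isomorphic factorizations, were studied in a series of papers beginning with \cite{HRW}. For which $r$ and $t$ does admissibility imply divisibility in $r$-regular graphs? There is a classical answer at each end of the range.

\begin{theorem}[Wormald \cite{W84}]\label{th:W}
For fixed $t\ge2$ and $r>2t$, the proportion of labeled $r$-regular graphs on $n$ vertices which are divisible by $t$ tends to $0$.
\end{theorem}

\begin{theorem}[Ellingham and Wormald \cite{EW}]\label{th:EW}
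A graph of maximum degree $\Delta$ is divisible by every admissible $t\ge\Delta+1$.
\end{theorem}

The case $t=r$ was treated for cubic graphs in \cite{EW}, and for many other degrees by Ellingham \cite{El}. This leaves the range $r/2\le t<r$. To our knowledge, the only pair in this range for which all large connected graphs have been handled is $(r,t)=(3,2)$. There, Kronenberg, Letzter, Pokrovskiy and Yepremyan \cite{KLPY} found two isomorphic linear forests, as conjectured by Wormald. (That conjecture fails for some small graphs \cite{Sch}.) We determine the threshold exactly for almost all graphs, which is the setting of Theorem~\ref{th:W}, and up to an additive $O(\log r)$ for all large graphs.

\medskip

One of our tools comes from the proof, by Esperet, Mazzuoccolo and Tarsi \cite{EMT}, that every cubic graph has a bisection whose monochromatic components are trees on at most three vertices. Lacking a perfect matching, they work with a spanning system of paths and cycles obtained from Vizing's theorem. Coloring along this system keeps the components small but may leave the colors unbalanced. They then show that the pieces which can be switched freely outnumber the imbalance, and spend these pieces one by one. Our argument for edge-colorings has a similar outline, and in two places uses the following form of their factor.

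\begin{lemma}\label{lem:factor}
Every regular graph of positive degree has a spanning subgraph whose components are paths on two or three vertices.
\end{lemma}

\begin{proof}
In a proper $(r+1)$-edge-coloring of an $r$-regular graph, each vertex misses only one color. Two color classes therefore form a spanning union of nontrivial paths and cycles. Cut these into paths on two or three vertices.
\end{proof}

Here the ends of the paths serve as the places where a random monochromatic walk can stop. Our switchable pieces are not odd paths, as in \cite{EMT}, but isomorphic balls whose colors are shifted. This device, together with the plan of correcting a nearly symmetric random coloring, is due to Das, Pokrovskiy and Sudakov \cite{DPS} for two colors, and it also underlies \cite{KLPY}. Alon, Ding, Oporowski and Vertigan \cite{ADOV} showed that $t$ colors suffice to obtain bounded components when $\Delta\le2t-1$. What we add is a way to obtain such a coloring which is nearly symmetric in the colors and contains no component that is rare in $G$.

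\medskip

The notation below is fixed throughout. The graph $G$ has $n$ vertices, and a \textbf{coloring} is any map $E(G)\to\Z_t$.

\begin{itemize}
\item A \textbf{monochromatic component} is a component, with at least one edge, of a color class. A coloring is \textbf{$T$-bounded} if each of them has at most $T$ edges.

\item A graph $H$ is \textbf{$\varepsilon$-frequent} if $G$ contains at least $\varepsilon n$ vertex-disjoint copies of $H$, not necessarily induced.

\item For a given radius $R$, the \textbf{type} of a vertex $v$ is the isomorphism class of the colored subgraph induced by the vertices within distance $R$ of $v$, rooted at $v$. We write $N_\beta$ for the number of vertices of type $\beta$, and $\sigma\beta$ for the type obtained by adding $1$ to every color.

\item A coloring is \textbf{$(R,\eta)$-symmetric} if $\sum_\beta|N_\beta-N_{\sigma\beta}|\le\eta n$.

\item An orientation is \textbf{balanced} if the out-degree $d^+$ and the in-degree $d^-$ differ by at most one at every vertex. Every graph has such an orientation.
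\end{itemize}

Choosing vertices greedily at mutual distance more than $2T$ gives:

\begin{observation}\label{ob:freq}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge2$, and let $H$ be connected with at most $T$ edges. If at least $\alpha n$ vertices lie in copies of $H$, then $H$ is $\alpha\Delta^{-2T-1}$-frequent.
\end{observation}

\section{On linear forests}

Outside regular graphs, a single vertex can prevent divisibility, however large the graph is.

\begin{proposition}\label{p:obst}
Neither a subdivision of $K_{1,2t+1}$, nor the disjoint union of $K_{1,t+1}$ and a matching, is divisible by $t$.
\end{proposition}

\begin{proof}
In the first graph, some factor has degree at least $3$ at the center. Every factor must then have a vertex of degree at least $3$, which can only be the center. This gives $3t\le2t+1$. In the second graph the same argument gives $2t\le t+1$.
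\end{proof}

The trouble in both examples is a component which cannot be reproduced elsewhere. In a large connected graph, short paths can be reproduced everywhere, and this suggests the following.

\begin{conjecture}\label{conj}
For every $t\ge3$, all sufficiently large connected graphs of maximum degree at most $2t-1$ for which $t$ is admissible are divisible by $t$.
\end{conjecture}

\begin{definition}
The \textbf{linear arboricity} $\la(G)$ is the least number of forests, all of whose components are paths, that partition $E(G)$. If the paths may have at most $k$ edges, the least number is denoted by $\la_k(G)$.
\end{definition}

The Linear Arboricity Conjecture \cite{AEH} asserts that $\la(G)\le\lceil(\Delta+1)/2\rceil$. Lang and Postle \cite{LP} proved that $\la(G)\le\Delta/2+3\sqrt\Delta\log^4\Delta$ for large $\Delta$. Thomassen \cite{Th} proved that $\la_5(G)\le2$ when $\Delta\le3$. Bounding the lengths of the paths costs at most one forest, by a transversal argument in the style of Alon \cite{Al}.

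\begin{proposition}\label{p:la}
If $G$ has maximum degree at most $\Delta$, then $\la_{8\Delta}(G)\le\la(G)+1$.
\end{proposition}

\begin{proof}
Divide each path of an optimal partition into segments of $4\Delta$ edges and a shorter remainder. By Haxell's theorem \cite{Ha}, disjoint vertex sets of size at least $2d$ in a graph of maximum degree at most $d$ have an independent transversal. Applied to the line graph, this gives a matching with one edge from each segment. Make that matching a new forest.
\end{proof}

\section{Factorizations into more than $r/2$ parts}

Our first theorem reaches the exact bound.

\begin{theorem}\label{th:sharp}
Let $t\ge3$ and $3\le r\le2t-1$. There is an integer $g$ such that an $r$-regular graph $G$, for which $t$ is admissible, is divisible by $t$ whenever
\begin{itemize}
\item[(i)] no two cycles of length at most $g$ are within distance $g$ of each other, or
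\item[(ii)] $G$ is vertex-transitive and has at least $g$ vertices.
\end{itemize}
\end{theorem}

The next two impose no condition on short cycles or on symmetry.

\begin{theorem}\label{th:paths}
For all $t\ge3$ and $k\ge1$, every sufficiently large connected graph $G$ with $\la_k(G)\le t$, for which $t$ is admissible, is divisible by $t$.
\end{theorem}

\begin{theorem}\label{th:log}
There is a constant $C$ such that, for each $r\ge2$, every sufficiently large $r$-regular graph is divisible by every admissible $t\ge r/2+C\log r$.
\end{theorem}

\begin{corollary}\label{cor:random}
Fix $r\ge3$ and $t\ge2$, and let $n\to\infty$ with $2t\mid rn$. Almost all labeled $r$-regular graphs on $n$ vertices are divisible by $t$ if $r\le2t$, and almost none are if $r>2t$.
\end{corollary}

\begin{proof}
The second part is Theorem~\ref{th:W}. If $r=2t$, almost all the graphs decompose into $t$ Hamilton cycles, by a theorem of Kim and Wormald \cite{KW}. Almost all $r$-regular graphs are connected, and satisfy (i) for any fixed $g$; see \cite{W99}. So \cite{KLPY} covers $(r,t)=(3,2)$, and Theorem~\ref{th:sharp} covers the other pairs.
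\end{proof}

\begin{corollary}\label{cor:conn}
Fix $\Delta$. Every sufficiently large connected graph $G$ of maximum degree $\Delta$ is divisible by every admissible $t\ge\max\{3,\la(G)+1\}$. If $G$ is $4$-regular or $6$-regular, it is divisible by every admissible $t>\Delta/2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:EW}, only the finitely many values $t\le\Delta$ matter. The first statement follows from Proposition~\ref{p:la} and Theorem~\ref{th:paths}.

For the second we bound $\la_5(G)$ using Thomassen's theorem. Deleting the factor of Lemma~\ref{lem:factor} from a $4$-regular graph leaves a subcubic graph, so $\la_5(G)\le3$. Deleting it from a $6$-regular graph leaves a union of six matchings, hence of two subcubic graphs, so $\la_5(G)\le5$. Finally, if $G$ is $6$-regular and $4$ is admissible, then alternate edges of an Euler tour form two cubic graphs, so $\la_5(G)\le4$.
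\end{proof}

Three claims carry most of the work. The first removes a small imbalance.

\begin{claim}\label{cl:balance}
Given $t\ge3$, $\Delta\ge2$, $T$ and $\varepsilon>0$, put $R=2T+2$. There is $\eta>0$ with the following property. Let $G$ have maximum degree at most $\Delta$, and let $t$ be admissible. If $G$ has a $T$-bounded $(R,\eta)$-symmetric coloring whose monochromatic components are all $\varepsilon$-frequent, then $G$ is divisible by $t$.
\end{claim}

\begin{proof}
Let $x_c(K)$ count the components of color $c$ isomorphic to $K$. We must make $x_c(K)$ independent of $c$ for every $K$. Let $\mathcal H$ be the family of connected $\varepsilon$-frequent graphs with between $1$ and $T$ edges. It is closed under taking connected subgraphs with at least one edge. The type of a vertex determines the monochromatic components containing it. So initially $|x_c(H)-x_{c+1}(H)|\le\eta n$ for $H\in\mathcal H$, and all other counts are zero.

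For $H\in\mathcal H$ and distinct colors $c,c'$ we define a \textbf{switch}. Fix a third color $c''$. Take a type $\beta$ whose root lies in a copy of $H$, and vertices $v_0,\dots,v_{t-1}$ of types $\beta,\sigma\beta,\dots,\sigma^{t-1}\beta$. Their balls of radius $R$ must be disjoint from each other and from those of all earlier switches. Let $H_0,\dots,H_{t-1}$ be corresponding copies of $H$ through these vertices.

First, for each $j$, give $H_j$ the color $c+j$, and give all other edges meeting $V(H_j)$ the color $c''+j$. The recolored edges have their ends within distance $T+1$ of $v_j$. Hence every component destroyed or created lies within distance $2T+1$ of $v_j$. The changes in the $j$th ball are those in the ball of $v_0$ with the colors shifted by $j$. Summing over $j$, for every graph $K$ the $t$ numbers $x_0(K),\dots,x_{t-1}(K)$ change by the same amount.

Now $H_0$ is a component of color $c$, and no edge meeting it has color $c'$. Recolor one edge $e$ of $H_0$ with $c'$. Color $c$ loses a copy of $H$ and gains the nontrivial components of $H_0-e$, while color $c'$ gains a copy of $K_2$. Up to changes common to all colors, this is the whole effect of the switch.

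Treat the members of $\mathcal H\setminus\{K_2\}$ in order of decreasing number of edges, using switches to equalize their counts. This disturbs only members of $\mathcal H$ with fewer edges. At the end, only the numbers $x_c(K_2)$ may differ, and their sum is a multiple of $t$ because $t$ is admissible. A switch with $H=K_2$ moves one unit from $c$ to $c'$, so these can be equalized too.

It remains to find room for the switches. Each one changes any difference $x_a(K)-x_b(K)$ by at most $3$, and $|\mathcal H|$ is bounded in terms of $T$. By induction along the order, at most $C_1\eta n$ switches are needed, where $C_1=C_1(t,T)$. Let $q$ be the number of possible types. For each $H\in\mathcal H$, some type $\beta$ whose root lies in a copy of $H$ has $N_\beta\ge\varepsilon n/q$. Then $N_{\sigma^j\beta}\ge(\varepsilon/q-t\eta)n$ for every $j$. Each chosen vertex excludes at most $\Delta^{2R+1}$ vertices from later use. A greedy choice therefore succeeds as soon as $tC_1\eta\Delta^{2R+1}<\varepsilon/q-t\eta$.
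\end{proof}

Nearly symmetric colorings come from the Local Lemma, in the following setting. Each vertex $v$ carries an independent random variable $\xi_v$, with values in a finite set on which $\Z_t$ acts. The color of each edge is a function of the variables within distance $1$ of its ends, and shifting all variables by $1$ adds $1$ to every color. Each \textbf{bad} event is invariant under this shift and is determined by the variables on a set of vertices, its \textbf{support}. An outcome is \textbf{possible} if it has positive probability.

\begin{claim}\label{cl:lll}
Let the degrees of $G$, the diameters in $G$ of the supports, and the number of bad events whose support contains any one vertex, all be at most $B$. Suppose that, for every bad event $A$, the bad events whose supports meet that of $A$ have probabilities summing to at most $1/8$.

Then for all $R$ and $\eta>0$ there is $\delta=\delta(t,B,R,\eta)>0$ as follows. If $n\ge1/\delta$, and the law of $\xi_v$ is shift-invariant outside a set $Y$ of at most $\delta n$ vertices, then some possible outcome avoids all bad events and gives an $(R,\eta)$-symmetric coloring.
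\end{claim}

\begin{proof}
Run the parallel algorithm of Moser and Tardos \cite{MT}. Every vertex has a list of independent samples of its variable and starts with the first. In each round, take a maximal family of currently occurring bad events with disjoint supports, and replace the variables on these supports by their next samples. To choose the family, fix in advance a partition of the bad events into boundedly many classes, each with pairwise disjoint supports, and proceed greedily class by class.

Events of probability zero never occur. For the others put $x(A)=4\Pr(A)\le1/2$. The hypothesis gives
\[
\Pr(A)\le\tfrac12\,x(A)\prod_{A'}(1-x(A')),
\]
where $A'$ ranges over the other bad events whose supports meet that of $A$. Under this condition, the witness tree estimate of \cite[proof of Theorem 1.3]{MT} shows that the expected number of resamplings of $A$ after round $K$ is at most $2^{-K}x(A)/(1-x(A))\le2^{-K}$. So the algorithm stops almost surely, at a possible outcome with no bad event. Moreover, the expected number of vertices whose final type differs from their type after round $K$ is $O(2^{-K}n)$, with a constant depending only on $B$ and $R$.

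The type of $v$ after round $K$ is determined by the lists within some distance $\rho=\rho(B,R,K)$ of $v$. The rule which determines it commutes with the shift, since the bad events are invariant. If $v$ is at distance more than $\rho$ from $Y$, the types $\beta$ and $\sigma\beta$ are therefore equally likely at $v$. Types of vertices at distance more than $2\rho$ are independent, so after round $K$ each $N_\beta$ has variance $O_K(n)$. Hence, for the final coloring,
\[
\mathbb E\sum_\beta|N_\beta-N_{\sigma\beta}|\le O(2^{-K}n)+O_K(|Y|+\sqrt n).
\]
Choose $K$ large and then $\delta$ small, so that this is at most $\eta n$.
\end{proof}

We next describe the random colorings which are guided by paths. Orient $G$ with all in-degrees and out-degrees at most $t$. In a \textbf{random out-coloring}, each vertex, independently of the others, gives distinct colors to the arcs leaving it. It is \textbf{uniform} at $v$ if all such assignments at $v$ are equally likely. Let $w_c(a)$ be the probability that the arc $a$ receives color $c$. Let $w_c^+(v)$ and $w_c^-(v)$ be the sums of $w_c$ over the arcs leaving and entering $v$. Note that $w_c^+(v)\le1$.

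Given $k$, fix $\gamma=\gamma(t,k)\in(0,1]$ so small that
\[
\lambda:=(1+\gamma)^{k+1}\bigl(1-(2t)^{-k-1}\bigr)<1.
\]

\begin{definition}
A random out-coloring is \textbf{$k$-damped} if the following hold for every vertex $v$ and color $c$.
\begin{itemize}
\item[(a)] $w_c^-(v)\le1+\gamma$.
\item[(b)] There are directed paths, possibly trivial, from $v$ to a vertex $z$ and from a vertex $y$ to $v$, such that
\[
w_c^+(z)\le1-1/t\qquad\text{and}\qquad w_c^-(y)\le1-1/t+\gamma.
\]
Each path has at most $k$ arcs, and $w_c\ge1/t$ on all of them.
\end{itemize}
\end{definition}

\begin{claim}\label{cl:damp}
There is $T=T(t,k)\ge k$ such that, for all $R$ and $\eta>0$, some $\delta>0$ has the following property. Suppose that $n\ge1/\delta$, and that a $k$-damped random out-coloring is uniform at all but at most $\delta n$ vertices. Then one of its possible outcomes is $T$-bounded and $(R,\eta)$-symmetric.
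\end{claim}

\begin{proof}
Fix $c$, and let the weight of a directed walk be the product of $w_c$ over its arcs. By (a), the numbers $w_c/(1+\gamma)$ define a random walk which goes backwards along arcs and is killed with the remaining probability. Started at $v$, it follows the path in (b) back to $y$ with probability at least $(2t)^{-k}$. At $y$ it is killed with probability at least $1/(t(1+\gamma))\ge1/(2t)$. So the walks with $k+1$ arcs ending at $v$ have total weight at most $\lambda$. The same argument, with $z$ in place of $y$, applies to the walks starting at $v$. It follows that the walks with $i$ arcs ending at $v$, or those starting at $v$, have total weight at most $2^k\lambda^{\lfloor i/(k+1)\rfloor}$.

For each directed path with $L$ arcs, declare it bad that the path is monochromatic. The support of this event consists of the $L$ tails of the arcs. These are distinct, so the probability of the event is the sum over $c$ of the weights of the path. Splitting paths at a vertex $v$, we see that the bad events whose support contains $v$ have total probability at most $tL\,4^k\lambda^{L/(k+1)-2}$. Choose $L=L(t,k)\ge k$ with
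\[
tL^2\,4^k\lambda^{L/(k+1)-2}\le1/8.
\]
Claim~\ref{cl:lll} now gives a possible $(R,\eta)$-symmetric outcome with no monochromatic directed path of $L$ arcs.

In a monochromatic component every out-degree is at most $1$. So some vertex, either a sink or a vertex of the unique cycle, can be reached from all the others, by paths of fewer than $L$ arcs. The component thus has at most $T=t^L$ vertices, and at most as many edges.
\end{proof}

It remains to supply a suitable random coloring for each theorem.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
If $r\le2t-2$, take a balanced orientation, in which all in-degrees and out-degrees are at most $t-1$. If $r=2t-1$, orient each path of the factor of Lemma~\ref{lem:factor} from one end to the other, and give the remaining graph a balanced orientation. The first vertex of each path then has $(d^+,d^-)=(t,t-1)$, the last has $(t-1,t)$, and a middle vertex has $d^+,d^-\le t$. In both cases the out-coloring which is uniform everywhere is $2$-damped, because $w_c=1/t$ and $w_c^\pm=d^\pm/t$. Let $T=T(t,2)$.

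In case (ii), every connected subgraph with at most $T$ edges has a copy through every vertex, so it is $r^{-2T-1}$-frequent. For large $g$, Claims~\ref{cl:damp} and~\ref{cl:balance} finish the proof.

In case (i), put $T'=2T+1$ and $\varepsilon=\frac12r^{-2T'-1}$. Take $R$ and $\eta$ from Claim~\ref{cl:balance} for $T'$ and $\varepsilon$. None of these depends on $g$, which we now take large. Call a cycle short if its length is at most $g$. As $r\ge3$, every component of $G$ contains at least two cycles, and so has more than $g$ vertices. The neighborhoods of radius $\lfloor g/2\rfloor$ of the short cycles are disjoint, and each has at least $g/2$ vertices. So there are at most $2n/g$ short cycles. Hence at least $n/2$ vertices have a tree as their ball of radius $T'$. By Observation~\ref{ob:freq}, every tree with at most $T'$ edges and maximum degree at most $r$ is $\varepsilon$-frequent.

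Claim~\ref{cl:damp} gives a $T$-bounded $(R,\eta/2)$-symmetric coloring. Change the color of one edge on each monochromatic cycle. These cycles are short, so the changed edges are at mutual distance more than $g$. A new component therefore contains at most one changed edge, and has at most $T'$ edges. It is a tree: a cycle in it would be short, and would either be a cycle that we have just recolored or lie within distance $g$ of one. Only $O(n/g)$ vertices change type, so the new coloring is $(R,\eta)$-symmetric. Claim~\ref{cl:balance} applies.
\end{proof}

A general graph may contain subgraphs which occur in only a few places. We keep a given partition into paths at those places, and let the randomness increase slowly away from them.

\begin{proof}[Proof of Theorem~\ref{th:paths}]
Let $\varphi$ be a coloring whose monochromatic components are paths with at most $k$ edges, and orient each of them from one end to the other. At every vertex, the entering arcs have distinct colors, and so do the leaving arcs. In particular, the maximum degree is at most $\Delta=2t$.

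Let $T=T(t,k)$, $R=2T+2$ and $\varepsilon_0=\Delta^{-2T-1}$. Since $G$ is large and connected, every vertex is the end of a path with $k$ edges. So all paths with at most $k$ edges are $\varepsilon_0$-frequent.

Let $M$ be the number of connected graphs with between $1$ and $T$ edges. Given $\varepsilon_i$, take $\eta_i$ from Claim~\ref{cl:balance} and $\delta_i$ from Claim~\ref{cl:damp}, and choose $0<\varepsilon_{i+1}<\varepsilon_i$ with
\[
M\varepsilon_{i+1}\Delta^{2T+1}\Delta^{2+2/\gamma}\le\delta_i.
\]
Assume that $n\ge1/\delta_i$ for $0\le i\le M$. By the pigeonhole principle there is an index $i\le M$ such that each of the $M$ graphs is either $\varepsilon_i$-frequent or not $\varepsilon_{i+1}$-frequent. Call those of the second kind \textbf{rare}. Let $X$ be the set of vertices which lie in a copy of a rare graph. Observation~\ref{ob:freq} gives $|X|\le M\varepsilon_{i+1}\Delta^{2T+1}n$.

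Put
\[
p(v)=\min\Bigl\{1,\ \max\Bigl\{0,\ \tfrac\gamma2\bigl(\mathrm{dist}(v,X)-1\bigr)\Bigr\}\Bigr\},
\]
with $p=1$ everywhere if $X$ is empty. Let each vertex $v$ color its leaving arcs uniformly with probability $p(v)$, and according to $\varphi$ otherwise. This out-coloring is uniform at all but at most $\Delta^{2+2/\gamma}|X|\le\delta_in$ vertices.

We check that it is $k$-damped. For an arc $uv$,
\[
w_c(uv)=(1-p(u))\,\mathbf 1[\varphi(uv)=c]+p(u)/t.
\]
The values of $p$ at adjacent vertices differ by at most $\gamma/2$. Therefore
\[
w_c^-(v)\le(1-p(v))\,\mathbf 1[\text{an arc of $\varphi$-color $c$ enters }v]+p(v)\,d^-(v)/t+\gamma,
\]
which proves (a). For (b), let $y$ and $z$ be the first and last vertices of the path of $\varphi$-color $c$ through $v$, with $y=z=v$ if there is none. The arcs of that path have $w_c\ge1/t$. No arc of $\varphi$-color $c$ leaves $z$, so $d^+(z)\le t-1$ and $w_c^+(z)\le1-1/t$. Likewise $d^-(y)\le t-1$, and the last display gives $w_c^-(y)\le1-1/t+\gamma$.

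By Claim~\ref{cl:damp}, some possible outcome is $T$-bounded and $(R,\eta_i)$-symmetric. It agrees with $\varphi$ on every edge meeting $X$, because $p=0$ at the tail of such an edge. Suppose that one of its monochromatic components is rare. All its vertices lie in $X$, so it is also a monochromatic component of $\varphi$. It is then a path with at most $k$ edges, and such paths are not rare. Thus all components are $\varepsilon_i$-frequent, and Claim~\ref{cl:balance} completes the proof.
\end{proof}

In a regular graph, stars can be reproduced everywhere too, and no interpolation is needed to use them. The random construction below is the one by which Alon, McDiarmid and Reed \cite{AMR} bounded the star arboricity.

\begin{proof}[Proof of Theorem~\ref{th:log}]
By Theorem~\ref{th:EW}, and by enlarging $C$, we may assume that $r$ is large and $r/2+100\log r\le t\le r$, with natural logarithms. Take a balanced orientation and put $m=\lceil r/2\rceil$. Each vertex $v$ chooses a set $S(v)$ containing each color independently with probability $q=10\log r/m$. It also chooses a uniformly random linear order on $\Z_t$.

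The bad event $A_v$ is that the arcs $vu$ leaving $v$ cannot be given distinct colors with the color of $vu$ in $S(u)\setminus S(v)$. If $A_v$ does not occur, list these arcs in a fixed order and use the assignment which is lexicographically first for the order chosen by $v$. Otherwise give them all the first color in that order. This rule commutes with the shift.

The mean of $|S(v)|$ is at most $20\log r$, so by Chernoff's bound $|S(v)|>90\log r$ has probability at most $r^{-4}$. Condition on a smaller set $S(v)$. There are at least $m$ colors outside it, and each is available to each leaving arc independently with probability $q$. Keep $m$ of these colors, and add dummy arcs to obtain a random $m\times m$ bipartite graph. If it has no perfect matching, then by Hall's theorem some $a$ vertices on one side have no neighbor among some $m+1-a$ vertices on the other, where $1\le a\le(m+1)/2$. This has probability at most
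\[
2\sum_{a\ge1}m^{2a-1}e^{-qam/2}\le2\sum_{a\ge1}r^{-3a-1}\le4r^{-4}.
\]
So $\Pr(A_v)\le5r^{-4}$. The support of $A_v$ consists of $v$ and its out-neighbors, and it meets the supports of at most $(m+1)^2$ bad events. Claim~\ref{cl:lll} therefore applies, with $Y$ empty.

When no bad event occurs, a vertex with $c\in S(v)$ has no leaving arc of color $c$. A vertex with $c\notin S(v)$ has no entering arc of color $c$, and at most one leaving arc of that color. All monochromatic components are thus stars with at most $r$ edges. These are $r^{-2r-1}$-frequent by Observation~\ref{ob:freq}, and we conclude by Claim~\ref{cl:balance}.
\end{proof}

For arbitrary large regular graphs we have not closed the remaining window $r/2\le t<r/2+C\log r$, and Conjecture~\ref{conj} stays open. By Theorem~\ref{th:paths}, that conjecture would follow from $\la_k(G)\le\lceil(\Delta+1)/2\rceil$ for any $k$ depending only on $\Delta$. By Corollary~\ref{cor:conn}, the Linear Arboricity Conjecture alone would give it with $2t-3$ in place of $2t-1$.

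\begin{thebibliography}{99}\small

\bibitem{AEH} J. Akiyama, G. Exoo, F. Harary, Covering and packing in graphs III: cyclic and acyclic invariants, \emph{Math. Slovaca} 30 (1980), 405--417.

\bibitem{Al} N. Alon, The linear arboricity of graphs, \emph{Israel J. Math.} 62 (1988), 311--325.

\bibitem{ADOV} N. Alon, G. Ding, B. Oporowski, D. Vertigan, Partitioning into graphs with only small components, \emph{J. Combin. Theory Ser. B} 87 (2003), 231--243.

\bibitem{AMR} N. Alon, C. McDiarmid, B. Reed, Star arboricity, \emph{Combinatorica} 12 (1992), 375--380.

\bibitem{DPS} S. Das, A. Pokrovskiy, B. Sudakov, Isomorphic bisections of cubic graphs, \emph{J. Combin. Theory Ser. B} 151 (2021), 465--481.

\bibitem{El} M. N. Ellingham, Isomorphic factorization of $r$-regular graphs into $r$ parts, \emph{Discrete Math.} 69 (1988), 19--34.

\bibitem{EW} M. N. Ellingham, N. C. Wormald, Isomorphic factorization of regular graphs and 3-regular multigraphs, \emph{J. London Math. Soc.} 37 (1988), 14--24.

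\bibitem{EMT} L. Esperet, G. Mazzuoccolo, M. Tarsi, Flows and bisections in cubic graphs, \emph{J. Graph Theory} 86 (2017), 149--158.

\bibitem{HRW} F. Harary, R. W. Robinson, N. C. Wormald, Isomorphic factorisations I: complete graphs, \emph{Trans. Amer. Math. Soc.} 242 (1978), 243--260.

\bibitem{Ha} P. E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001), 345--347.

\bibitem{KW} J. H. Kim, N. C. Wormald, Random matchings which induce Hamilton cycles, and Hamilton decompositions of random regular graphs, \emph{J. Combin. Theory Ser. B} 81 (2001), 20--44.

\bibitem{KLPY} G. Kronenberg, S. Letzter, A. Pokrovskiy, L. Yepremyan, Decomposing cubic graphs into isomorphic linear forests, arXiv:2210.11458.

\bibitem{LP} R. Lang, L. Postle, An improved bound for the linear arboricity conjecture, \emph{Combinatorica} 43 (2023), 547--569.

\bibitem{MT} R. A. Moser, G. Tardos, A constructive proof of the general Lov\'asz Local Lemma, \emph{J. ACM} 57 (2010), Article 11.

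\bibitem{Sch} J. A. Schreib, A counterexample to Wormald's conjecture, arXiv:2610.00086.

\bibitem{Th} C. Thomassen, Two-coloring the edges of a cubic graph such that each monochromatic component is a path of length at most 5, \emph{J. Combin. Theory Ser. B} 75 (1999), 100--109.

\bibitem{W84} N. C. Wormald, Isomorphic factorizations VII: regular graphs and tournaments, \emph{J. Graph Theory} 8 (1984), 117--122.

\bibitem{W99} N. C. Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 239--298.

\end{thebibliography}

\end{document}
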